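# Langevin equations with linear dissipation: Gaussian noise or perpetual motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which additive noises are compatible with the second law in the generalized Langevin equation with linear dissipation. It was recently argued, from a short-time expansion, that the Jarzynski equality for a rectangular stiffness pulse holds only for Gaussian noise. We give a counterexample to that statement. We then derive Gaussianity from the sign of the mean work alone, using pulses of periodic potentials. If an oscillator starts in equilibrium and no cyclic protocol has negative mean work, then the noise is Gaussian and obeys the fluctuation-dissipation relation. No stationarity, ergodicity, analyticity or higher moments are assumed. For stationary ergodic noise and decaying memory, even the existence of a temperature need not be assumed. Either the noise is Gaussian with covariance proportional to the dissipation kernel, or a periodic protocol without feedback extracts work from it at a positive rate indefinitely. We also give an explicit lower bound on the extractable work.

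## I. Introduction

A trapped Brownian particle of unit mass, driven by an additional potential $U(q,t)$, is commonly described by the generalized Langevin equation (GLE) [1]

$$\ddot q(t)=-kq(t)-\partial_qU(q(t),t)-\int_0^t\Gamma(t-s)\dot q(s)\,ds+\xi(t),\qquad k>0. \tag{1}$$

The fluctuation-dissipation relation (FDR)

$$\langle\xi(t)\xi(s)\rangle=T\,\Gamma(t-s) \tag{2}$$

fixes the pair correlations of the noise. The higher correlations are usually supplied by assuming that the noise is Gaussian. The question is whether thermodynamics leaves any other choice.

Reimann [2] argued on thermodynamic grounds that it does not, because the kernel and the temperature should determine the noise completely. Several results point the same way. Benguria and Kac linked Gaussianity to canonical equilibrium by a perturbative calculation for the quantum Langevin equation [3]. Nonlinear fluctuation-dissipation relations tie non-Gaussian equilibrium noise to nonlinear friction [4,5]. Particular non-Gaussian noises are known to drive ratchets and cyclic engines [6–8]. Such examples leave open whether some other non-Gaussian noise might be thermodynamically harmless.

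Plyukhin [9] recently approached the problem through the Jarzynski equality (JE) [10], applied to one rectangular pulse of the stiffness. He expanded $\langle e^{-W/T}\rangle$ through tenth order in the pulse duration. Extrapolating to all orders and assuming analytic cumulants, he concluded that the JE holds if and only if the noise is Gaussian. He regarded the GLE with non-Gaussian noise as consistent but redundant.

In this paper we show that the stiffness pulse does not force Gaussianity, even with analytic cumulants. Our main result is that, for a richer family of pulses, the exponential average is not needed at all. The inequality $\langle W\rangle\ge0$ already determines the entire law of the noise. This proves the uniqueness advocated by Reimann, with a single particle as the engine.

Characterizing equilibrium by the absence of extractable work, called passivity, goes back to Pusz and Woronowicz and to Lenard [11]; see [12] for classical systems. We borrow from that theory the observation that a passive state must be stationary. The difficulty here is that the bath cannot be manipulated, since the only control is a potential acting on $q$. We overcome it with velocity reversals. Random velocity exchanges and flips have long been used to single out Gibbs states [13]. Here the reversals are produced by the potential itself, at vanishing cost.

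*Note:* We treat Eq. (1) as exact, with a noise whose law does not depend on the protocol. Our results do not concern its accuracy as a truncated expansion [9], or projected equations whose noise depends on the particle's state [14].

## II. Second law and Gaussianity

Throughout, $\Gamma$ is continuous, even and positive definite. The noise is a measurable, mean-square continuous process with finite second moments. We call it *thermal at temperature $T$* if it is Gaussian, has zero mean and satisfies Eq. (2).

A *protocol* of duration $\tau$ is a finite sum of rectangular pulses,

$$U(q,t)=\sum_j u_j(q)\,\mathbf 1_{[s_j,s_j')}(t),\qquad 0\le s_j<s_j'\le\tau, \tag{3}$$

where each $u_j$ is smooth and periodic. A protocol is cyclic and is fixed in advance. The force is Lipschitz in $q$, so Eq. (1) has a unique solution for given $q_0=q(0)$ and $p_0=\dot q(0)$. The work done on the particle is the bounded random variable

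$$W=\sum_j\big[u_j(q(s_j))-u_j(q(s_j'))\big]. \tag{4}$$

As in Ref. [9], the *equilibrium initial state* has $q_0$, $p_0$ and $\xi$ independent, with $q_0$ and $p_0$ centered Gaussian variables of variances $T/k$ and $T$.

**Theorem 1.** *For the equilibrium initial state at $T>0$, the following are equivalent:*

1. *The noise on $[0,\infty)$ is thermal at temperature $T$.*
2. *$\langle e^{-W/T}\rangle=1$ for every protocol.*
3. *$\langle W\rangle\ge0$ for every protocol.*

The implication $1\Rightarrow2$ is standard [10] and is recalled in Appendix A. The implication $2\Rightarrow3$ is Jensen's inequality. The new statement is $3\Rightarrow1$. It requires anharmonic potentials, since the mean work of a harmonic protocol involves only the first two moments of the noise.

A negative mean work in one cycle might merely reflect a badly chosen initial state. The next theorem removes this objection. It assumes that $\Gamma$ is absolutely continuous and that

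$$\int_0^\infty|\dot\Gamma|\,dt<\infty,\qquad \Gamma(\infty)=0,\qquad \int_0^\infty\Gamma(t)\cos\nu t\,dt>0\quad(\nu\ne0). \tag{5}$$

These conditions cover positive sums of decaying exponentials and the power laws $(1+|t|)^{-\alpha}$ for all $\alpha>0$.

**Theorem 2.** *Assume (5), and let $\xi$ be stationary and ergodic with zero mean. Exactly one of the following holds.*

*(a) The noise is thermal at some temperature $T\ge0$.*

*(b) There are a protocol, a period $L>\tau$ and a number $w>0$ with the following property. If the protocol is repeated with period $L$, from any initial state with $\langle|q_0|+|p_0|\rangle<\infty$, the work in the $n$th cycle satisfies $\limsup_n\langle W_n\rangle\le-w$.*

The process of Ref. [9] is the stiffness pulse $k\to\kappa\to k$ of duration $\tau$, applied to the equilibrium initial state. It is too narrow a test.

**Theorem 3.** *Let $\Gamma(t)=\sum_{j=1}^5\cos jt$ and $T>0$. There is a stationary, zero-mean, non-Gaussian noise that satisfies the FDR, has entire multi-time cumulants, and has the following property. For all $k,\kappa,\tau>0$, the work of the stiffness pulse has the same distribution as for thermal noise. In particular, the JE holds for every such pulse.*

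## III. Process

In Secs. III–V we replace $\xi$ by a general force $\zeta$. The *data* $(q_0,p_0,\zeta)$ may have any joint law, provided that $q_0$, $p_0$ and $\int_0^\tau|\zeta|\,dt$ have finite second moments. Let $W_{\min}(\tau)$ be the infimum of $\langle W\rangle$ over protocols of duration $\tau$.

Our process consists of one weak pulse lasting from $0$ to $\tau$ and a train of very short pulses. Each short pulse is a fine lattice of parabolic wells, switched on for half a period of oscillation. Such a pulse reflects the particle through the center of its well. The velocity is reversed, the position barely changes, and the work of switching on is recovered on switching off. Particles near the edge of a well behave differently, and their contribution to the work must be controlled. Appendix B does this and proves the following.

**Lemma 1.** *Let $\phi$ be smooth and periodic, and let $0\le t_1<\dots<t_n<\tau$. Let $q^*$ solve the GLE with $U=\phi(q)$, with its velocity reversed at each $t_j$. Then*

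$$W_{\min}(\tau)\le\big\langle\phi(q_0)-\phi(q^*(\tau))\big\rangle. \tag{6}$$

## IV. Solving GLE

First take $\phi=0$. Let $a(t)=\pm1$ start at $+1$ and change sign at each reversal. Then $P=a\dot q$ is continuous, and

$$\dot q=aP,\qquad \dot P=a\Big[-kq-\int_0^t\Gamma(t-s)a(s)P(s)\,ds+\zeta\Big],\qquad P(0)=p_0. \tag{7}$$

This linear system makes sense for every measurable $a:[0,\tau]\to[-1,1]$. We call such a function a *control* and denote the resulting coordinate by $q_a$.

For bounded functions $f$ of compact support, write

$$\zeta[f]=\int f(t)\zeta(t)\,dt,\qquad \|f\|^2=\iint f(t)\Gamma(t-s)f(s)\,dt\,ds .$$

Given a control, solve the adjoint system backward from $Q(\tau)=1$, $\Pi(\tau)=0$:

$$\dot Q=kf,\qquad \dot\Pi(t)=-a(t)\Big[Q(t)-\int_t^\tau\Gamma(s-t)f(s)\,ds\Big],\qquad f=a\Pi. \tag{8}$$

We call $f$ the *weight* of the control. Equations (7) and (8) give

$$\frac{d}{dt}(Qq+\Pi P)=f\zeta+aP\int_t^\tau\Gamma(s-t)f(s)\,ds-f\int_0^t\Gamma(t-s)a(s)P(s)\,ds .$$

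The last two terms cancel after integration over $[0,\tau]$, by Fubini's theorem. Hence

$$q_a(\tau)=Q(0)\,q_0+\Pi(0)\,p_0+\zeta[f]. \tag{9}$$

Equation (8) also gives

$$\frac{d}{dt}\Big(\frac{Q^2}{k}+\Pi^2\Big)=2f(t)\int_t^\tau\Gamma(s-t)f(s)\,ds=-\frac{d}{dt}\big\|f\mathbf 1_{[t,\tau]}\big\|^2 .$$

Therefore

$$Q(t)=1-k\int_t^\tau f\,ds,\qquad \frac{Q(t)^2}{k}+\Pi(t)^2+\big\|f\mathbf 1_{[t,\tau]}\big\|^2=\frac1k . \tag{10}$$

In particular, $|f|\le|\Pi|\le k^{-1/2}$.

The reversals are useful because the weight can be chosen almost freely.

**Lemma 2.** *There are $h,\rho>0$ and a bounded function $f_0$ supported in $[-h,0]$, depending only on $k$ and $\Gamma$, with the following property. Put $f_\tau(t)=f_0(t-\tau)$ for $\tau>h$. If $g$ is supported in $[0,\tau-h]$ and satisfies $\sup|g|\le\rho$ and $\int|g|\le\rho$, then $f=f_\tau+g$ is the weight of a control.*

*Proof.* Set $a=1$ on $[\tau-h,\tau]$, and let $f_\tau$ be the weight on that interval. It depends only on $t-\tau$. Since $\Pi(\tau)=0$ and $\dot\Pi(\tau)=-1$, the number $b=\Pi(\tau-h)$ is positive for small $h$.

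For $t\le\tau-h$, define $Q(t)$ and $\Pi(t)^2$ by Eq. (10). Because $|\Gamma|\le\Gamma(0)$, we have $|\Pi(t)^2-b^2|\le C\rho$ for $\rho\le1$, with $C$ independent of $\tau$. Choose $\rho\le b/2$ so small that the positive root satisfies $\Pi\ge b/2$.

Then $a=g/\Pi$ satisfies $|a|\le1$ on $[0,\tau-h]$. Differentiating Eq. (10) and dividing by $2\Pi$ recovers Eq. (8). ∎

## V. Work

Any change in the distribution of the position can now be converted into work.

**Lemma 3.** *For every control $a$ and every real $\lambda\ne0$,*

$$W_{\min}(\tau)\le-\frac{\sqrt k}{4\lambda^2\tau}\,\Big|\big\langle e^{i\lambda q_a(\tau)}\big\rangle-\big\langle e^{i\lambda q_0}\big\rangle\Big|^2 . \tag{11}$$

*Proof.* Denote the modulus in Eq. (11) by $D$. Suppose first that $a$ takes the values $\pm1$ and has finitely many jumps. Choose $\phi(q)=\varepsilon\cos(\lambda q+\alpha)$ with $\varepsilon\ge0$, and fix the phase $\alpha$ so that

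$$\big\langle\phi(q_a(\tau))-\phi(q_0)\big\rangle=\varepsilon D .$$

The trajectory $q^*$ of Lemma 1 solves Eq. (7) with $\zeta$ replaced by $\zeta-\phi'(q^*)$. Equation (9) and the bound $|f|\le k^{-1/2}$ then give

$$|q^*(\tau)-q_a(\tau)|\le\varepsilon|\lambda|\tau/\sqrt k .$$

By Lemma 1,

$$W_{\min}(\tau)\le-\varepsilon D+\varepsilon^2\lambda^2\tau/\sqrt k .$$

Minimizing over $\varepsilon$ gives Eq. (11).

For a general control, divide $[0,\tau]$ into $n$ equal cells. On each cell let $a_n$ be first $+1$ and then $-1$, with the same integral over the cell as $a$. Then $\int(a_n-a)\psi\,dt\to0$ for every integrable $\psi$.

For fixed data, the solutions of Eq. (7) with controls $a_n$ are uniformly bounded, by Gronwall's inequality, and hence equicontinuous. Every uniform limit of a subsequence solves the integrated form of Eq. (7) with control $a$. That solution is unique, so $q_{a_n}(\tau)\to q_a(\tau)$. Equation (11) passes to the limit by bounded convergence. ∎

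Thus, if no protocol has negative mean work, **$q_a(\tau)$ has the same distribution as $q_0$ for every $\tau$ and every control.**

## VI. Gaussianity: equilibrium initial state

We now prove $3\Rightarrow1$ in Theorem 1. Take $\zeta=\xi$, and let

$$\chi(f)=\big\langle e^{i\xi[f]}\big\rangle$$

be the characteristic functional of the noise. By Eq. (10), the first two terms of Eq. (9) form a centered Gaussian variable of variance $T(1/k-\|f\|^2)$. This variable is independent of $\xi[f]$. Lemma 3 therefore gives, for every weight $f$,

$$W_{\min}(\tau)\le-\frac{\sqrt k\,e^{-\lambda^2T/k}}{4\lambda^2\tau}\,\Big|\chi(\lambda f)-e^{-\lambda^2T\|f\|^2/2}\Big|^2 . \tag{12}$$

This is an explicit lower bound on the work that can be extracted from a nonthermal noise.

Assume statement 3. By Eq. (12), $\xi[f]$ is centered Gaussian with variance $T\|f\|^2$ for every weight $f$.

Let $g$ be any bounded function of compact support in $[0,\infty)$, and take $\tau$ large. By Lemma 2, $f_\tau+\mu g$ is a weight for all small $|\mu|$. Hence $\xi[f_\tau]$ and $\xi[g]$ have finite moments of all orders, and for small $|\mu|$

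$$\big\langle(\xi[f_\tau]+\mu\,\xi[g])^n\big\rangle=
\begin{cases}(n-1)!!\;T^{n/2}\,\|f_\tau+\mu g\|^n,& n\text{ even},\\ 0,& n\text{ odd}.\end{cases}$$

Both sides are polynomials in $\mu$. Comparing the coefficients of $\mu^n$ shows that $\xi[g]$ has the moments of a centered Gaussian variable of variance $T\|g\|^2$. A Gaussian law is determined by its moments, so $\xi[g]$ has that law.

By mean-square continuity, every finite linear combination of values $\xi(t_j)$ is a mean-square limit of variables $\xi[g]$. The noise is therefore Gaussian, has zero mean and satisfies Eq. (2). This proves Theorem 1. ∎

## VII. Gaussianity: steady operation

We turn to Theorem 2. The argument has three steps: constructing the steady state, repeating a cycle that delivers work, and showing that only thermal noise admits no such cycle.

### Steady state

Let $G$ solve the homogeneous GLE with $G(0)=0$ and $\dot G(0)=1$. Integration by parts gives

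$$\ddot G=-[k+\Gamma(0)]\,G-\dot\Gamma*G .$$

We use the Paley–Wiener theorem [15]: a linear Volterra system $\dot X=M*X$, with $M$ a finite matrix measure, has an integrable fundamental solution if $\det[s-\tilde M(s)]\ne0$ for $\operatorname{Re}s\ge0$. Here the tilde denotes the Laplace transform, and the determinant is $s^2+s\tilde\Gamma(s)+k$. It does not vanish:

- For $\operatorname{Re}s>0$, the real part of $s+\tilde\Gamma+k/s$ is positive, because $\Gamma$ is positive definite.
- For $s=i\nu\ne0$, its imaginary part is nonzero by (5).
- At $s=0$, it equals $k$.

Hence $G$ and $\dot G$ are integrable, $G$ is bounded and tends to zero, and $\int_0^\infty G\,dt=1/k$. The second relaxation function $H(t)=1-k\int_0^tG$ also tends to zero.

The stationary trajectory of the undriven oscillator is

$$x(t)=\int_0^\infty G(s)\,\xi(t-s)\,ds .$$

For $t\ge0$ it solves the GLE with the *steady data*

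$$q_0=x(0),\qquad p_0=\dot x(0),\qquad \zeta(t)=\xi(t)-\Gamma(t)x(0)-\int_{-\infty}^0\dot\Gamma(t-s)x(s)\,ds . \tag{13}$$

By (5), $\zeta(t)-\xi(t)\to0$ in mean square as $t\to\infty$.

### Repeating a cycle

Suppose that some protocol $U$ has mean work $-2w<0$ for the steady data. Repeat it with period $L$ in Eq. (1), starting from an arbitrary initial state. The solution is $q_0H+p_0G+G*(\xi-\partial_qU)$, with $U$ extended periodically. For $t\in[nL,nL+\tau]$ we write it as

$$q(t)=x(t)+e(t)-\int_{nL}^tG(t-s)\,\partial_qU(q(s),s-nL)\,ds . \tag{14}$$

The error $e$ comes from the initial state and from earlier cycles, and it obeys

$$\langle|e(t)|\rangle\le\langle|q_0|\rangle|H(t)|+\langle|p_0|\rangle|G(t)|+\langle|\xi|\rangle\int_t^\infty|G|+\sup|\partial_qU|\int_{L-\tau}^\infty|G| .$$

With $e=0$, Eq. (14) is a time translate of the problem with steady data, so its mean work is $-2w$. By Gronwall's inequality and Eq. (4), including $e$ changes the mean work by at most $C\sup\langle|e(t)|\rangle$. The supremum is over the cycle, and $C$ is independent of $n$ and $L$. Therefore

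$$\limsup_{n\to\infty}\langle W_n\rangle\le-2w+C\sup|\partial_qU|\int_{L-\tau}^\infty|G| .$$

For large $L$, alternative (b) holds.

### A steady state that delivers no work

Suppose instead that every protocol has $\langle W\rangle\ge0$ for the steady data. By Lemma 3, $q_a(\tau)$ always has the law of $x(0)$.

Take functions $g_1,\dots,g_r$ of compact support with $\sup|g_i|\le\rho$ and $\sum_i\int|g_i|\le\rho$. Place translates of $g_1,\dots,g_r,f_0$ in this order along the positive time axis. Leave a gap $L_0$ before the first and gaps $L_1,\dots,L_r$ between successive ones. By Lemma 2, their sum $f$ is a weight.

Let all the gaps tend to infinity. In Eq. (9), $\zeta[f]-\xi[f]\to0$ in mean square. The cross terms in $\|f\|^2$ vanish because $\Gamma(\infty)=0$. By Eq. (10), the coefficients of $x(0)$ and $\dot x(0)$ tend to

$$Q_*=1-k\Big(\int f_0+\sum_i\int g_i\Big),\qquad 
\Pi_*=\Big(\frac{1-Q_*^2}{k}-\|f_0\|^2-\sum_i\|g_i\|^2\Big)^{1/2}.$$

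Consequently,

$$\Big\langle e^{i\lambda(Q_*x(0)+\Pi_*\dot x(0)+\xi[f])}\Big\rangle\longrightarrow\big\langle e^{i\lambda x(0)}\big\rangle\qquad\text{as }\min_iL_i\to\infty .$$

Increasing one gap translates everything to its right rigidly in time. By the mean ergodic theorem, the long-time average of $\langle AB_s\rangle$ over $s$ equals $\langle A\rangle\langle B\rangle$, for bounded functionals $A,B$ of the noise and the time translate $B_s$ of $B$.

Average successively over $L_r,L_{r-1},\dots,L_0$, each ranging over $[L_*,\infty)$. Each average splits off one factor, and the result does not depend on $L_*$. Letting $L_*\to\infty$ gives

$$\big\langle e^{i\lambda x(0)}\big\rangle=\Big\langle e^{i\lambda(Q_*x(0)+\Pi_*\dot x(0))}\Big\rangle\,\chi(\lambda f_0)\prod_{i=1}^r\chi(\lambda g_i). \tag{15}$$

The left side is nonzero on some interval $|\lambda|\le\lambda_0$. On that interval, Eq. (15) shows that $\prod_i\chi(\lambda g_i)$ depends on the list $(g_i)$ only through the two sums $\sum_i\int g_i$ and $\sum_i\|g_i\|^2$.

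For sufficiently small $g$, compare the lists $(g,-g)$ and $2^{-1/2}(g,g,-g,-g)$. Their sums agree, so

$$|\chi(\lambda g)|^2=|\chi(\lambda g/\sqrt2)|^4,\qquad|\lambda|\le\lambda_0 .$$

Iterating, as in Pólya's characterization of the normal law [16], gives

$$|\chi(\lambda g)|^2=\lim_{n\to\infty}\big|\chi(2^{-n/2}\lambda g)\big|^{2^{n+1}}=e^{-\lambda^2\langle\xi[g]^2\rangle},\qquad|\lambda|\le\lambda_0 .$$

Thus the difference of two independent copies of $\xi[g]$ has Gaussian moments, and so it is Gaussian. Cramér's theorem states that independent summands of a Gaussian variable are Gaussian [16]. Hence $\xi[g]$ is Gaussian. By scaling, this holds for every bounded $g$ of compact support.

Next compare the lists $(g,-g)$ and $(g',-g')$ with $\|g\|=\|g'\|$. This shows that $\langle\xi[g]^2\rangle$ depends only on $\|g\|$. By homogeneity it equals $T\|g\|^2$ for a constant $T\ge0$. Mean-square continuity now gives alternative (a).

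Finally, (a) excludes (b), which would make the accumulated mean work tend to $-\infty$. For $T>0$, Theorem 1 shows that this work is nonnegative when the particle starts in equilibrium. For $T=0$ we have $\xi=0$, and we start the particle at rest at the origin. The work up to the end $t$ of any cycle is then

$$\tfrac12\Big(\dot q(t)^2+kq(t)^2+\big\|\dot q\,\mathbf 1_{[0,t]}\big\|^2\Big)\ge0 .$$

This proves Theorem 2. ∎

## VIII. Stiffness pulse

We now prove Theorem 3. The idea is that Gaussian projections along directions lying in an algebraic hypersurface do not force a Gaussian law. This is the mechanism behind the sharp Cramér–Wold theorem [17].

Identify $\mathbb C^5$ with $\mathbb R^{10}$. For a random vector $z$ in this space, put

$$\xi(t)=\sqrt T\,\operatorname{Re}\sum_{j=1}^5\bar z_j\,e^{ijt} .$$

This noise is stationary if the law of $z$ is invariant under the rotations $z\mapsto z^\theta$, where $z_j^\theta=e^{ij\theta}z_j$. It satisfies the FDR if $z$ has zero mean and unit covariance. It is thermal if $z$ is standard normal.

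Let $G_\kappa$ and $H_\kappa$ be the relaxation functions for stiffness $\kappa$. The work of the pulse is $W=\frac12(\kappa-k)[q_0^2-q(\tau)^2]$, where

$$q(\tau)=q_0H_\kappa(\tau)+p_0G_\kappa(\tau)+\sqrt T\,z\cdot v,\qquad v_j=\int_0^\tau G_\kappa(\tau-t)\,e^{ijt}\,dt . \tag{16}$$

The noise enters only through the real scalar product $z\cdot v$.

The Laplace transform of $v_j$ with respect to $\tau$ is $\tilde G_\kappa(s)/(s-ij)$, with

$$\tilde G_\kappa(s)=\Big[s^2+\kappa+\sum_{l=1}^5\frac{s^2}{s^2+l^2}\Big]^{-1}.$$

The factor $s-ij$ produces no pole, because $\tilde G_\kappa(ij)=0$. The poles are at $s=\pm i\Omega$, where $y=\Omega^2$ solves

$$\frac\kappa y-1+\sum_{l=1}^5\frac1{y-l^2}=0 .$$

The left side decreases strictly and changes sign on each of the six intervals $(0,1),(1,4),\dots,(25,\infty)$. There are therefore exactly six simple roots $\Omega_1^2,\dots,\Omega_6^2$. Each $v_j$ is a linear combination of the exponentials $e^{\pm i\Omega_l\tau}$, with coefficients that are semialgebraic functions of $\kappa$.

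Consider the set

$$S=\{\lambda\,v(\kappa,\tau)^\theta:\ \lambda,\theta\in\mathbb R,\ \kappa,\tau>0\}\subset\mathbb R^{10}.$$

Treat the six phases $e^{i\Omega_l\tau}$ as free points on the unit circle. Then $S$ lies in the image of a semialgebraic map with nine parameters: $\lambda$, $\kappa$, $e^{i\theta}$ and these phases. Neither semialgebraic maps nor Zariski closure increase dimension [18]. Hence a nonzero real polynomial $R_0$ vanishes on $S$. Define

$$R(v)=|v|^4\int_0^{2\pi}\big[R_0(v^\theta)^2+R_0(-v^\theta)^2\big]\,d\theta .$$

This polynomial is nonzero, even and invariant under the rotations. It vanishes on $S$ and is $O(|v|^4)$ at the origin. We choose the law of $z$ by

$$\big\langle e^{iz\cdot v}\big\rangle=e^{-|v|^2/2}+\epsilon\,R(v)\,e^{-|v|^2/4}. \tag{17}$$

The inverse Fourier transform of $R(v)e^{-|v|^2/4}$ is a real polynomial times $e^{-|z|^2}$. Its modulus is bounded by a constant times the standard normal density. For small $\epsilon\ne0$, Eq. (17) therefore defines a probability density.

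This law is invariant under the rotations and has zero mean, unit covariance and finite moments of all orders. It is not Gaussian, because $R\ne0$. The cumulants of $\xi$ are trigonometric polynomials in their time arguments, and so they are entire.

Since $R$ vanishes on $S$, the variable $z\cdot v(\kappa,\tau)$ has the same law as for standard normal $z$. By Eq. (16), so does the work. The JE then follows from the thermal case, treated in Appendix A. This proves Theorem 3. ∎

The example is not ergodic, which Ref. [9] explicitly allows. It does not contradict the low-order coefficients calculated there. The gap is in the last step of that argument: the expansion in $\tau$ constrains only certain combinations of the derivatives of a cumulant, not each derivative separately.

The example also shows that the square in Eq. (12) is the correct order. By Theorem 1, the right side of Eq. (12) is nonzero for some $f$ and $\lambda$. By Eq. (17), it then equals $-c\epsilon^2$ with $c>0$.

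Conversely, the JE for thermal noise and the Gibbs variational inequality give the familiar bound $-\langle W\rangle\le T\mathcal D$ [19]. Here $\mathcal D$ is the relative entropy of the noise law with respect to the thermal one. The ratio of the two densities of $z$ is uniformly $1+O(\epsilon)$, so $\mathcal D=O(\epsilon^2)$. The largest extractable work is therefore exactly of order $\epsilon^2$.

## IX. Conclusion

For a GLE with linear dissipation, the second law determines the noise. From an equilibrium start, every departure from Gaussian statistics or from the FDR produces a cyclic protocol with negative mean work. For stationary ergodic noise and decaying memory, every nonthermal noise powers an engine indefinitely. A non-Gaussian noise can nevertheless reproduce the entire thermal work distribution for every single stiffness pulse.

We have assumed finite noise variance and a continuous kernel, so white noise is not covered. The protocols may need deep and finely spaced wells, and we have not optimized their power.

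As an exact model of a single equilibrium bath, Eq. (1) admits only Gaussian noise. A thermodynamically consistent non-Gaussian model must give up either linear dissipation or additive noise that is independent of the driving.

## Appendix A: Jarzynski equality

We recall the standard argument [1,10]. First let $\Gamma(t)=\sum_{j=1}^Nc_j^2\cos\nu_jt$ with $\nu_j>0$, and consider the Hamiltonian $\mathcal H+U(q,t)$, where

$$\mathcal H=\frac{p^2+kq^2}{2}+\sum_{j=1}^N\frac{\pi_j^2+y_j^2}{2},\qquad y_j=\nu_jx_j-c_jq .$$

Eliminating the oscillators $(x_j,\pi_j)$ gives Eq. (1) with

$$\xi(t)=\sum_jc_j\big[y_j(0)\cos\nu_jt+\pi_j(0)\sin\nu_jt\big].$$

Under the distribution proportional to $e^{-\mathcal H/T}$, this noise is thermal and the particle is in the equilibrium initial state. The work equals the final value of $\mathcal H$ minus its initial value. Liouville's theorem then gives $\langle e^{-W/T}\rangle=1$. This applies both to protocols (3) and to stiffness pulses.

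By Bochner's theorem, a general $\Gamma$ is a locally uniform limit of such finite sums. The corresponding integrated noises $\int_0^t\xi\,ds$ converge in law in $C[0,\tau]$. Indeed, they are Gaussian, their covariances converge, and their increments have variance at most $C|t-s|^2$.

For a protocol (3), $W$ is bounded. By Gronwall's inequality it is continuous in the initial state, the kernel and the integrated noise. The JE therefore passes to the limit.

## Appendix B: Velocity reversal

We prove Lemma 1. Let $u$ be smooth with period $2A$. To the pulse $\phi$ on $[0,\tau)$ add the pulses

$$u(q/\delta+\theta_j)\quad\text{on }[t_j,\,t_j+\pi\delta),\qquad j=1,\dots,n .$$

For small $\delta$ these intervals are disjoint and lie in $[0,\tau)$. Choose the offsets $\theta_j$ uniformly on $[-A,A)$, independently of each other and of the data.

Each choice of offsets is a deterministic protocol. The work averaged over both offsets and data is therefore at least $W_{\min}(\tau)$. We show that three successive limits turn this average into the right side of Eq. (6).

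Let $y_j\in[-A,A)$ equal $q(t_j)/\delta+\theta_j$ modulo $2A$. The position $q(t_j)$ depends only on the data and the earlier offsets. Hence the $y_j$ are uniform, mutually independent and independent of the data. We use them as the random variables in place of the $\theta_j$, and keep $\eta_j=y_j/A$ fixed in all three limits.

**Step 1: $\delta\to0$.** Each short pulse supplies an impulse of at most $\pi\sup|u'|$. For fixed data, Gronwall's inequality then bounds $q$ and $\dot q$ uniformly in $\delta$.

During pulse $j$, the variable $Y(s)=y_j+[q(t_j+\delta s)-q(t_j)]/\delta$ satisfies

$$Y'=\dot q,\qquad Y''=-u'(Y)+\delta\,F(t_j+\delta s),\qquad0\le s\le\pi ,$$

where $F$ is the sum of all the other forces. The integral $\int_0^\pi\delta|F|\,ds$ tends to zero, and $q$ changes by $O(\delta)$ during the pulse.

In the limit, the pulse leaves $q$ unchanged and replaces the velocity $p_{j-}$ by $p_{j+}=K_u(y_j,p_{j-})$. Here $K_u(y,p)$ is the velocity at time $\pi$ for $Y''=-u'(Y)$, started from $(y,p)$. By energy conservation, the work $u(Y(0))-u(Y(\pi))$ of the pulse tends to $(p_{j+}^2-p_{j-}^2)/2$. The total work is bounded uniformly in $\delta$, so

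$$W_{\min}(\tau)\le\Big\langle\phi(q_0)-\phi(q(\tau))+\frac12\sum_{j=1}^n\big(p_{j+}^2-p_{j-}^2\big)\Big\rangle , \tag{B1}$$

where $q$ is the trajectory with these velocity jumps.

**Step 2: parabolic wells.** Let $u_A(y)=y^2/2$ on $[-A,A]$, extended periodically. Approximate $u_A$ uniformly by smooth functions $0\le u\le A^2/2$ that differ from it only in shrinking neighborhoods of its cusps.

If $y^2+p^2<A^2$, the orbit stays away from the cusps, and eventually $K_u(y,p)=-p$.

If $y^2+p^2>A^2$, the speed stays bounded away from zero. The motion is determined by the travel time $\int dY/\sqrt{2E-2u(Y)}$, with $E=p^2/2+u(y)$, and this integral converges as $u\to u_A$.

In both cases $K_u$ converges, locally uniformly in $p$, to the map $K_A$ for the potential $u_A$. The borderline case has probability zero, because $y_j$ is uniform and independent of $p_{j-}$. Each pulse contributes at most $A^2/2$ in absolute value to the work. By bounded convergence, Eq. (B1) holds with $K_A$ in place of $K_u$.

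**Step 3: $A\to\infty$.** We need a bound that is uniform in $A$:

$$|K_A(y,p)|\le3|p| . \tag{B2}$$

For a trapped orbit this is clear, since $K_A=-p$. For an untrapped orbit, the speed at a cusp is $c=(y^2+p^2-A^2)^{1/2}\le|p|$. The velocity is periodic in time, with period equal to the time needed to cross one well:

$$2\arcsin\frac{A}{\sqrt{y^2+p^2}}=\pi-2\arctan\frac cA .$$

The velocity at time $\pi$ thus equals the velocity at time $2\arctan(c/A)$. Since the acceleration is at most $A$,

$$|K_A(y,p)-p|\le2A\arctan(c/A)\le2c\le2|p| .$$

This proves Eq. (B2).

Apply Gronwall's inequality between the $n$ jumps and Eq. (B2) at each jump. This gives

$$\sup_{t\le\tau}|\dot q(t)|\le Z:=C\Big(1+|q_0|+|p_0|+\int_0^\tau|\zeta|\,dt\Big),$$

with $C$ independent of $A$. By assumption, $\langle Z^2\rangle<\infty$.

Almost surely, all $|\eta_j|<1$. Once $A^2(1-\eta_j^2)>Z^2$ for every $j$, all the orbits are trapped and every jump is an exact reversal. Then $q=q^*$, and the sum in Eq. (B1) vanishes. For every $A$, that sum is bounded in absolute value by $nZ^2$. Dominated convergence gives Eq. (6). ∎
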